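\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sM}{\sqrt M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inviscid thick sprays with Brownian particles]
{Global stability and thin spray limit of inviscid thick sprays with Brownian particles}
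\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dukowicz and O'Rourke proposed the thick spray equations for suspensions whose particles fill a non-negligible part of the volume. The volume fraction and the pressure force couple the two phases at the highest order, and the energy method loses derivatives. Earlier work gives linear stability and, for a viscous gas, local well-posedness.

We consider the non-isentropic model in three dimensions, with Brownian particles and with neither viscosity nor heat conduction. For every particle volume fraction $\eps<1$, we prove that small Sobolev perturbations of the Maxwellian equilibrium have unique global solutions. These decay at the optimal rates in the whole space and exponentially on the torus. The estimates are uniform as $\eps\to0$, and they justify the thin spray model for all times with the sharp error $O(\eps)$. The proof starts from the relaxation mechanism of Li, Ni and Xin, by which the particles supply the dissipation that the gas lacks. We show that in a thick spray the particle dissipation also gives half a derivative to the sound waves, which is what the singular coupling requires.
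\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief review of spray models}
A spray is a cloud of droplets or dust particles carried by a gas. It is described by a kinetic equation coupled to the equations of gas dynamics. Following O'Rourke \cite{OR}, one classifies sprays by the fraction of the volume that the particles occupy.

\subsubsection{Thin sprays}
If this fraction is neglected, the phases interact only through terms of order zero in the space variable. Baranger and Desvillettes \cite{BD} constructed local smooth solutions of the resulting Euler--Vlasov system. For Brownian particles, global solutions near equilibrium were obtained by Carrillo, Duan and Moussa \cite{CDM} for an incompressible inviscid fluid and by Duan and Liu \cite{DL} for a barotropic one. Li and Shou \cite{LS} recently treated critical spaces.

Boudin et al.\ \cite{B+} added the exchange of energy between the phases. Li, Ni and Xin \cite{LNX} proved global stability for this model without viscosity or heat conduction. Their key observation is that the differences between the velocities and between the temperatures of the two phases are damped. The dissipation of the moments of the kinetic equation is thereby passed on to the gas.

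\subsubsection{Thick sprays}
In a thick spray \cite{Duk,OR,BDM}, the gas equations contain the volume fraction and the particles feel the pressure gradient; see \cite{Chen} for a formal derivation from kinetic theory. The equations of each phase now contain first derivatives of the unknowns of the other, and much less is known.

Buet, Despr\'es and Desvillettes \cite{BDD} proved the linear stability of radially decreasing homogeneous profiles. Buet, Despr\'es and Fournet \cite{BDF} discovered that linear sound waves undergo a form of Landau damping. Bian, Despr\'es, Fournet and Grenier \cite{BDFG} showed that other profiles amplify sound, and that the linearized system is then ill-posed in Sobolev spaces. For the nonlinear problem, Fournet, Buet and Despr\'es \cite{FBD} obtained local solutions after regularizing the coupling by convolution. The closest result to ours is that of Ertzbischoff and Han-Kwan \cite{EHK}. They proved local well-posedness in Sobolev spaces, under a Penrose condition, for a \emph{viscous} gas. The inviscid case is listed as open in both \cite{EHK} and \cite{BDFG}.

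We know of no global nonlinear stability theorem for a thick spray model, with or without viscosity or Brownian motion. Nor do we know of a rigorous derivation of a thin spray model from a thick one. This paper settles both questions for an inviscid gas carrying Brownian particles.

\subsection{The model}
Let $F(t,x,v)\ge0$, with $x,v\in\R^3$, be the mass distribution of the particles. Let $\varrho,u,P,e,\vartheta,S$ be the density, velocity, pressure, internal energy, temperature and entropy of the gas. We study
\begin{equation}\label{TS}
\left\{\begin{aligned}
&\partial_t(\alpha\varrho)+\dv(\alpha\varrho u)=0,\qquad \alpha=1-\eps\int F\dd v,\\
&\partial_t(\alpha\varrho u)+\dv(\alpha\varrho u\otimes u)+\alpha\nabla P=\int(v-u)F\dd v,\\
&\partial_t(\alpha\varrho e)+\dv(\alpha\varrho eu)+P\big(\partial_t\alpha+\dv(\alpha u)\big)=\int(|v-u|^2-3\vartheta)F\dd v,\\
&\partial_tF+v\cdot\nabla F-\eps\nabla P\cdot\nabla_vF=\dv_v\big((v-u)F+\vartheta\nabla_vF\big).
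\end{aligned}\right.
\end{equation}
This is the thick spray system of \cite{BDM,BDD} with the Brownian term of \cite{B+}. For $\eps=0$ it is the thin spray system of \cite{B+,LNX}. The thick spray papers cited above do not include the Brownian term, and we make no claim about the system without it. In that system the drag concentrates the velocities, so there is no smooth homogeneous equilibrium with $F\ne0$ to perturb.

The gas is described by its enthalpy $h(P,S)$, through
\[
1/\varrho=h_P,\qquad\vartheta=h_S,\qquad e=h-P/\varrho .
\]
We assume that $h$ is smooth near a state $(P_*,S_*)$ at which
\begin{equation}\label{eos}
h_P>0,\qquad h_S=1,\qquad h_{PP}<0<h_{SS}.
\end{equation}
The condition $h_S=1$ is a choice of units, and the others hold for every polytropic perfect gas. The equilibrium is
\[
(P,u,S,F)=(P_*,0,S_*,M),\qquad M(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
\]
and a star denotes values at this state. Thus $\alpha_*=1-\eps$, and $\eps$ is the equilibrium volume fraction of the particles. We put $\kappa=-\varrho h_{PP}>0$, $\beta=(h_{PS})_*$ and $\gamma=(h_{SS})_*>0$.

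Write $P=P_*+p$, $S=S_*+\sigma$, $\vartheta=1+\Theta$ and $F=M+\sM f$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2_v$, set
\begin{gather*}
a=\langle f,\sM\rangle,\qquad b=\langle f,v\sM\rangle,\qquad\omega=\tfrac1{\sqrt6}\langle f,(|v|^2-3)\sM\rangle,\\
W=(p,u,\sigma),\qquad U=(W,f),\qquad Z=(W,a,b,\omega),\\
\cL=\Delta_v-\tfrac14|v|^2+\tfrac32,\qquad B=\tfrac12v-\nabla_v,\qquad B^2=B\cdot B .
\end{gather*}
The right-hand sides of the second and third equations of \eqref{TS} are
\[
J=b-(1+a)u,\qquad Q=\sqrt6\,\omega-3(1+a)\Theta-2u\cdot b+(1+a)|u|^2 .
\]
We have $\partial_t\alpha=\eps\dv b$ and $\vartheta\,\mathrm dS=\mathrm de+P\,\mathrm d(1/\varrho)$. With $D_t=\partial_t+u\cdot\nabla$, the first and third equations therefore read $\alpha\varrho D_th_P=\dv(\alpha u+\eps b)$ and $\alpha\varrho\vartheta D_tS=Q$. Hence the Cauchy problem for \eqref{TS} is equivalent to
\begin{equation}\label{sys}
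\partial_tU+\cA(U)U=\cR(U),\qquad U|_{t=0}=U_0,
\end{equation}
where, for $Y=(p',u',\sigma',f')$,
\[
\cA(U)Y=\begin{pmatrix}
u\cdot\nabla p'+\frac1\kappa\dv u'+\frac\eps{\alpha\kappa}(\dv b'-u\cdot\nabla a')\\[2pt]
u\cdot\nabla u'+\frac1\varrho\nabla p'\\[2pt]
u\cdot\nabla\sigma'\\[2pt]
v\cdot\nabla f'+\eps\nabla p'\cdot B(\sM+f)
\end{pmatrix}
\]
and
\[
\cR(U)=\Big(\frac{h_{PS}Q}{\alpha\kappa\vartheta},\ \frac J{\alpha\varrho},\ \frac Q{\alpha\varrho\vartheta},\ \cL f+(u\cdot B+\Theta B^2)(\sM+f)\Big).
\]
Throughout, quantities built from $Y$ carry a prime, as in $W'$, $Z'$, $a'$, $b'$.

\subsection{Main results}
Let $V^r$ be the scale of spaces in $v$ with norms $|f|_r=|(1-\cL)^{r/2}f|_{L^2_v}$, and let $|U|_r^2=|W|^2+|f|_r^2$. We denote by $\|\cdot\|_{l,r}$ the norm of $\cH^{l,r}=H^l_x(\R^5\times V^r)$, and use the same symbols for $f$ alone. We abbreviate $\|\cdot\|=\|\cdot\|_{0,0}$. The solutions lie in the space $\cX^s$ with norm
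\[
\|U\|_{\cX^s}=\|U\|_{s,0}+\|f\|_{2,2}.
\]
Let $\bP$ be the orthogonal projection onto the span of $\sM$, $v_j\sM$ and $|v|^2\sM$, and let $f^\perp=f-\bP f$. The linear part of $\Theta$ is $\theta=\beta p+\gamma\sigma$. We measure the dissipation by
\begin{gather}
\fr(U)^2=|b-u|^2+|q|^2+|f^\perp|_1^2,\qquad q=\sqrt6\,\omega-3\theta,\label{defr}\\
\cD(U)=\|U\|_{0,1}^2+\|f\|_{\frac12,-1}^2+\eps^2\|p\|_{H^{1/2}}^2+\eps^2\|\dv u\|_{H^{-1/2}}^2 .\label{defD}
\end{gather}

Fix an integer $s\ge3$ and \emph{any} $\eps_0\in(0,1)$. Unless indicated otherwise, constants depend only on $s$, $\eps_0$ and the equation of state. Our first result is global stability, uniformly in the volume fraction.

\begin{thm}\label{T1}
There are $\delta_0,C_0>0$ such that, for every $\eps\in[0,\eps_0]$ and every $U_0$ with $\|U_0\|_{\cX^s}\le\delta_0$, the problem \eqref{sys} has a unique solution $U\in C([0,\infty);\cX^s)$. It satisfies
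\begin{equation}\label{main}
\sup_{t\ge0}\|U(t)\|_{\cX^s}^2+\int_0^\infty\Big(\|\fr(U)\|^2+\sum_{l=1}^s\cD(\nabla^lU)\Big)\dd t\le C_0^2\|U_0\|_{\cX^s}^2 .
\end{equation}
If $F_0\ge0$, then $F\ge0$ for all times.
\end{thm}

\begin{rem}
By \eqref{main}, $\eps\nabla p$ and $\eps\dv u$ belong to $L^2(0,\infty;H^{s-1/2})$. For $\eps>0$ the acoustic part of the gas is thus half a derivative smoother than the data, although the gas has no viscosity.
\end{rem}

Next we describe the large time behavior.

\begin{thm}\label{T2}
There is $\delta_1\in(0,\delta_0]$ with the following property. Let $\eps\in[0,\eps_0]$ and $K\ge1$, and assume
\begin{equation}\label{L1}
\|W_0\|_{L^1}+\|f_0\|_{L^2_v(L^1_x)}\le K,\qquad\|U_0\|_{\cX^s}\le\delta_1/K .
\end{equation}
Then, for $t\ge0$ and $0\le l\le s$,
\begin{equation}\label{decay}
\|\nabla^lU(t)\|\le C_K(1+t)^{-\frac34-\frac l2},\qquad\|(b-u,q)(t)\|\le C_K(1+t)^{-\frac54}.
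\end{equation}
If moreover $\zeta=1+a-\alpha\varrho/(\alpha_*\varrho_*)$ has nonzero integral at $t=0$, then $\|\nabla^lU(t)\|\ge c(1+t)^{-\frac34-\frac l2}$ for some $c>0$ depending on the solution.
\end{thm}

The third result justifies the thin spray model on the whole time axis.

\begin{thm}\label{T3}
Let $U$ and $\bar U$ be the solutions with parameters $\eps,\bar\eps\in[0,\eps_0]$ and with data $U_0,\bar U_0$ satisfying \eqref{L1}. Then
\[
\sup_{t\ge0}\|U(t)-\bar U(t)\|\le C_K\big(\|U_0-\bar U_0\|+|\eps-\bar\eps|\big).
\]
In particular, for fixed data the thick spray solution $U^\eps$ and the thin spray solution $U^0$ satisfy $\sup_t\|U^\eps-U^0\|\le C_K\eps$. If $p_0\ne0$, then $\liminf_{\eps\to0}\eps^{-1}\sup_t\|U^\eps-U^0\|>0$.
\end{thm}

Exponential stability on the torus is stated in Theorem \ref{T4}.

\subsection{Main ideas of the proofs}
From \cite{LNX} we take the damped modes $b-u$ and $q$, their use in cancelling the cubic terms of order zero, and the symmetrization of the gas equations. Combined with a compensating functional in the style of \cite{Kaw,DFT}, they give the first term of \eqref{defD}. For a thin spray nothing more is needed.

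For a thick spray, the energy estimate for a top order derivative $Y$ of $U$ contains
\begin{equation}\label{bad}
\eps\int\langle\nabla p'\cdot Bf,f'\rangle\dd x
\end{equation}
and similar terms coming from the volume fraction. These have one derivative too many. Velocity averaging \cite{GLPS} gives half a derivative to $f'$. Such a gain suffices for less singular forces \cite{CJ}, but here the other half has to come from $p'$, which solves a hyperbolic equation.

We obtain it by a second transfer of dissipation from the particles to the gas. A wave with frequencies $(\tau,\xi)$ resonates with the particles for which $\tau+v\cdot\xi=0$; this is the mechanism found in \cite{BDF,BDFG}. We test the kinetic equation on a layer of width $|\xi|^{-1/3}$ around these velocities. When the phase speed $|\tau|/|\xi|$ is of order one, this bounds $\eps|\xi|^{1/2}\hat p'$ by the Fokker--Planck dissipation. For very slow and very fast waves the acoustic operator is elliptic, and the coupling to the particles is weak. We do not need to study the dispersion relation, and the constants are uniform in $\eps$. As in \cite{HKR,EHK}, it is essential that source terms which are regular in $v$ may be rougher in $x$.

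\subsection{Outline of the paper}
Section 2 collects preliminary facts. Section 3 proves the linear estimates, including the gain of half a derivative. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. Section 7 treats the periodic domain.

\section{Preliminaries}

\subsection{Notations}
We write $A\lesssim A'$ for $A\le CA'$. A hat denotes the Fourier transform in $x$. We split $g=g^L+g^H$, where $\hat g^L=\mathbf 1_{\{|\xi|<1\}}\hat g$.

Solutions will be constructed from the regularized system
\begin{equation}\label{reg}
\partial_tU+\cA(U)U=\cR(U)+\eta(\Delta W,0),\qquad0\le\eta\le1 .
\end{equation}
Constants do not depend on $\eta$ unless this is indicated. A solution $U\in C([0,T];\cH^{2,0})$ of \eqref{reg} is called \emph{small} if $\sup_{t\le T}\|U(t)\|_{\cX^3}\le\delta$. Here $\delta>0$ is a constant that will be decreased finitely many times. Sobolev's inequalities give
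\begin{equation}\label{sob}
\|U\|_{W^{1,\infty}_x(\R^5\times V^0)}\lesssim\|\nabla U\|_{2,0},\qquad\|f\|_{L^\infty_x(V^2)}\lesssim\|f\|_{2,2}.
\end{equation}

\subsection{Macro-micro decomposition and the relaxation operator}
The eigenfunctions of $-\cL$ are the Hermite functions, and those of degree $n$ have eigenvalue $n$. Each component of $B$ raises the degree by one. The operators $v_j$ and $\partial_{v_j}$ are bounded from $V^{r+1}$ to $V^r$, and $|g|_1^2$ is equivalent to $|\nabla_vg|_0^2+|(1+|v|)g|_0^2$. Moreover
\[
B\sM=v\sM,\quad B^2\sM=(|v|^2-3)\sM,\quad\bP f=\Big(a+b\cdot v+\omega\frac{|v|^2-3}{\sqrt6}\Big)\sM .
\]
The linear part of $\cR$ is
\[
\cR_1U=\Big(\frac{\beta q}{\alpha_*\kappa_*},\ \frac{b-u}{\alpha_*\varrho_*},\ \frac q{\alpha_*\varrho_*},\ \cL f+(u\cdot B+\theta B^2)\sM\Big).
\]
We use the inner product, extended in the Hermitian way to complex vectors,
\[
[U,Y]=\alpha_*(\kappa_*pp'+\varrho_*u\cdot u'+\varrho_*\gamma\sigma\sigma')+\langle f,f'\rangle .
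\]
The operator $\cA(0)$ is skew-symmetric for $\int[\cdot,\cdot]\dd x$. We denote its symbol by $\mathbb A(\xi)$. A direct computation gives
\begin{equation}\label{sym}
-[\cR_1U,Y]=(b-u)\cdot(b'-u')+\tfrac13qq'-\langle\cL f^\perp,f'^\perp\rangle .
\end{equation}
So $\cR_1$ is symmetric and $-[\cR_1U,U]\ge\frac13\fr(U)^2$. Since $\gamma>0$, we also have
\begin{equation}\label{equiv}
|Z|\lesssim|(p,a,b,\omega)|+\fr(U),\qquad|U|_1\lesssim|Z|+\fr(U),\qquad|Z|\lesssim|U|_{-2}.
\end{equation}

\subsection{Analytic tools}
We use the following classical facts; see \cite{Maj,Tay} for (ii) and (iii). One of the two factors in a product may take values in a Hilbert space.

\begin{lem}\label{tools}
\begin{enumerate}
\item[(i)] For real $l$ with $|l|\le1$, $\|g_1g_2\|_{H^l}\lesssim\|g_1\|_{H^2}\|g_2\|_{H^l}$.
\item[(ii)] For a multi-index $\mu$ of length $l$,
\begin{align*}
\|\partial^\mu(g_1g_2)\|&\lesssim\|g_1\|_{L^\infty}\|\nabla^lg_2\|+\|g_2\|_{L^\infty}\|\nabla^lg_1\|,\\
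\|\partial^\mu(g_1\nabla g_2)-g_1\partial^\mu\nabla g_2\|&\lesssim\|\nabla g_1\|_{L^\infty}\|\nabla^lg_2\|+\|\nabla g_2\|_{L^\infty}\|\nabla^lg_1\|.
\end{align*}
If $\Phi$ is smooth, $\Phi(0)=0$ and $\|Z\|_{L^\infty}$ is small, then $\|\nabla^l\Phi(Z)\|\lesssim\|\nabla^lZ\|$.
\item[(iii)] \emph{(Friedrichs' lemma.)} If $g_1\in W^{1,\infty}$, $g_2\in L^2$ and $\chi_n$ are standard mollifiers, then $g_1\nabla(\chi_n*g_2)-\chi_n*(g_1\nabla g_2)$ tends to zero in $L^2$. Its norm is at most $C\|\nabla g_1\|_{L^\infty}\|g_2\|$.
\item[(iv)] If $0<r_1\le r_2$ and $r_2>1$, then $\int_0^t(1+t-t')^{-r_1}(1+t')^{-r_2}\dd t'\lesssim(1+t)^{-r_1}$.
\end{enumerate}
\end{lem}

Part (i) follows from Sobolev's inequalities when $l=1$, and then by duality and interpolation.

We denote the nonlinear terms by
\[
\cR_2(U)=\cR(U)-\cR_1U,\qquad\cN(U)=\cR_2(U)-(\cA(U)-\cA(0))U .
\]
The gas components of $\cR_2(U)$ are smooth functions of $Z$ that vanish to second order at $0$. The kinetic component is $(\Theta-\theta)B^2\sM+(u\cdot B+\Theta B^2)f$. For small solutions, Lemma \ref{tools}(ii) and \eqref{sob} therefore give
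\begin{equation}\label{Nb}
|\cN(U)|_{-2}\lesssim|U|_0(|U|_0+|\nabla U|_0),\qquad\|\nabla^l\cN(U)\|_{0,-2}\lesssim\|\nabla U\|_{2,0}\|\nabla^lU\|_{1,0}.
\end{equation}

\section{Dissipation estimates for the linearized system}

In the first two subsections the frequency $\xi\ne0$ is fixed and $k=|\xi|$. After a rotation of $u$ and $v$ we may take $\xi=(k,0,0)$. The unknowns are complex valued and independent of $x$.

\subsection{Transfer of dissipation by relaxation}

\begin{lem}\label{comp}
There is a real quadratic form $I_\xi$ with $|I_\xi(U)|\lesssim|U|_0^2$ such that every solution of $\partial_tU+\mathbb A(\xi)U=\cR_1U+G$ satisfies
\[
\ddt I_\xi(U)+\frac{ck^2}{1+k^2}|Z|^2\le C\fr(U)^2+\frac C{1+k^2}|G|_{-2}^2 .
\]
\end{lem}

\begin{proof}
Put $\fr=\fr(U)$ and $\Gamma=(1+k)\fr+|G|_{-2}$. The functions
\[
\tfrac34\big(v_1^2-\tfrac13|v|^2\big)\sM,\qquad v_1v_2\sM,\qquad v_1v_3\sM,\qquad\tfrac{\sqrt6}{10}v_1(|v|^2-5)\sM
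\]
are orthogonal to the range of $\bP$. Their inner products with $v_1\bP f$ are $b_1,b_2,b_3,\omega$, respectively. Testing the kinetic equation against them, we find for each $y\in\{b_1,b_2,b_3,\omega\}$ a moment $n_y$ of $f^\perp$ such that
\[
|n_y|\lesssim\fr,\qquad\partial_tn_y+iky=O(\Gamma).
\]
Let $y_0=a+\frac2{\sqrt6}\omega+\eps p$. The equations for the components of $Z$ give
\begin{gather*}
\varrho_*\partial_tu_1+ikp=O(\Gamma),\qquad\partial_tb_1+iky_0=O(\Gamma),\\
|\partial_tp|+|\partial_ty_0|\lesssim k|b|+\Gamma,\qquad|\partial_tZ|\lesssim k|Z|+\Gamma,
\end{gather*}
where we used $|u|\le|b|+\fr$. Write $(y_1|y_2)=\operatorname{Re}(y_1\overline{y_2})$. Since $k\fr\le\Gamma$,
\begin{align*}
\ddt\sum_y(n_y|iy)&\le-k(|b|^2+|\omega|^2)+C\Gamma(|Z|+\fr),\\
\ddt\big\{(\varrho_*u_1|ip)+(b_1|iy_0)\big\}&\le-k(|p|^2+|y_0|^2)+Ck|b|^2+C\Gamma(|Z|+\fr).
\end{align*}
Add a small multiple of the second line to the first. By \eqref{equiv}, the right-hand side is then at most $-ck|Z|^2+C\Gamma(|Z|+\fr)$. Multiplying by $k/(1+k^2)$ and using Young's inequality proves the lemma.
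\end{proof}

\subsection{Transfer of dissipation by resonance}
Let $k\ge1$ and $T>0$. Suppose that $f\in C([0,T];V^0)\cap L^2(0,T;V^1)$ solves
\begin{equation}\label{kin}
\partial_tf+ikv_1f+ik\psi\,v_1\sM=g_1+g_2,
\end{equation}
where $\psi\in L^2(0,T)$, $g_1\in L^2(0,T;V^{-1})$ and $g_2\in L^2(0,T;V^1)$. Set
\[
\cK=|f(0)|_0^2+|f(T)|_0^2+\int_0^T\big(|f|_1^2+|g_1|_{-1}^2+k^{-1}|g_2|_1^2\big)\dd t .
\]
We start with an averaging estimate. It is proved by a positive commutator, as in \cite{AL,JLT}.

\begin{lem}\label{aver}
We have $\ k\int_0^T|f|_{-1}^2\dd t\lesssim\cK+k\int_0^T|\psi|^2\dd t$.
\end{lem}

\begin{proof}
Let $D_1=-i\partial_{v_1}$, $\Lambda=(1+D_1^2)^{1/2}$ and $\mathsf m=\arctan D_1$. Then $\mathsf mv_1-v_1\mathsf m=-i\Lambda^{-2}$. In particular, $\mathsf m$ is bounded on $V^0$ and on $V^1$. From \eqref{kin},
\[
\ddt\langle\mathsf mf,f\rangle+k|\Lambda^{-1}f|_0^2=2\operatorname{Re}\langle g_1+g_2-ik\psi v_1\sM,\mathsf mf\rangle .
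\]
Since $|\Lambda g|_0\lesssim|g|_1$, the right-hand side is at most
\[
C|g_1|_{-1}|f|_1+C(|g_2|_1+k|\psi|)|\Lambda^{-1}f|_0 .
\]
Apply Young's inequality and integrate in time. By duality $|f|_{-1}\lesssim|\Lambda^{-1}f|_0$, and the claim follows.
\end{proof}

The next lemma goes in the opposite direction: it recovers the force from the particles. We write $\tilde g(\tau)=\int_0^Te^{-i\tau t}g(t)\dd t$. For $0<z_0<1$ we put $\Sigma=\{\tau:z_0k\le|\tau|\le k/z_0\}$.

\begin{lem}\label{obs}
We have $\ k\int_\Sigma|\tilde\psi|^2\dd\tau\le C_{z_0}\cK$.
\end{lem}

\begin{proof}
Constants in this proof depend on $z_0$. With $z=-\tau/k$, equation \eqref{kin} becomes
\begin{equation}\label{kinF}
ik(v_1-z)\tilde f+ik\tilde\psi\,v_1\sM=\tilde g_1+\tilde g_2+f(0)-e^{-i\tau T}f(T).
\end{equation}
Choose an even function $0\le\varphi\in C_c^\infty(-1,1)$ with integral one. For $\tau\in\Sigma$ we test \eqref{kinF} against
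\[
\varphi_z(v)=\frac1w\varphi\Big(\frac{v_1-z}w\Big)\varphi(v_2)\varphi(v_3),\qquad w=\frac{z_0}2k^{-1/3}.
\]
On the support of $\varphi_z$, $|v|$ is bounded, $v_1$ has a fixed sign and $|v_1|\ge z_0/2$. Hence $|\langle v_1\sM,\varphi_z\rangle|\ge c$.

As $\varphi$ is even, $\Phi(y)=\int_{-1}^yy'\varphi(y')\dd y'$ has compact support, and
\[
(v_1-z)\varphi_z=\partial_{v_1}\Big\{w\,\Phi\Big(\frac{v_1-z}w\Big)\varphi(v_2)\varphi(v_3)\Big\}.
\]
An integration by parts gives $k|\langle(v_1-z)\tilde f,\varphi_z\rangle|\lesssim kw^{3/2}|\tilde f|_1\lesssim k^{1/2}|\tilde f|_1$. Next, $|\varphi_z|_1\lesssim w^{-3/2}\lesssim k^{1/2}$. Finally, the trace inequality gives
\[
|\langle\tilde g_2,\varphi_z\rangle|\lesssim\sup_{v_1}\|\tilde g_2(v_1,\cdot)\|_{L^2(\R^2)}\lesssim|\tilde g_2|_1 .
\]
Altogether,
\[
k|\tilde\psi|^2\lesssim|\tilde f|_1^2+|\tilde g_1|_{-1}^2+k^{-1}\big(|\tilde g_2|_1^2+|\langle f(0),\varphi_z\rangle|^2+|\langle f(T),\varphi_z\rangle|^2\big).
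\]
Young's inequality for convolutions gives $\int_\R|\langle g,\varphi_z\rangle|^2\dd z\lesssim|g|_0^2$, and $|\mathrm d\tau|=k|\mathrm dz|$. Integrating over $\Sigma$ and using Plancherel's theorem completes the proof.
\end{proof}

We now couple \eqref{kin} to the equations of acoustics.

\begin{lem}\label{sound}
Let $\psi=\eps p$ in \eqref{kin}. Suppose that $p,u_1\in H^1(0,T)$ solve
\begin{equation}\label{ac}
(\partial_t+\eta k^2)p+\frac{ik}{\kappa_*}\Big(u_1+\frac\eps{\alpha_*}b_1\Big)=g_3,\qquad(\partial_t+\eta k^2)u_1+\frac{ik}{\varrho_*}p=g_4 .
\end{equation}
Put $X=\eps(p,u_1)$ and $H=\eps(g_3,g_4)$. Then
\[
k\int_0^T\big(|X|^2+|f|_{-1}^2\big)\dd t\lesssim\cK_1:=\cK+|X(0)|^2+|X(T)|^2+k^{-1}\int_0^T|H|^2\dd t .
\]
\end{lem}

\begin{proof}
Let $c_*=(\varrho_*\kappa_*)^{-1/2}$ be the sound speed, and take $z_0\le\frac12\min\{c_*,1/c_*\}$. Put $E=|X(0)|+|X(T)|+|f(0)|_0+|f(T)|_0$. By \eqref{ac},
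\[
\big|(i\tau+\eta k^2+ik\mathsf C)\tilde X\big|\lesssim k|\tilde b_1|+|\tilde H|+E,\qquad\mathsf C=\begin{pmatrix}0&1/\kappa_*\\1/\varrho_*&0\end{pmatrix}.
\]

Let $\tau\notin\Sigma$. The eigenvalues of $\mathsf C$ are $\pm c_*$, and $|\tau\pm c_*k|\ge\frac12\max\{|\tau|,c_*k\}$. Hence
\[
|\tilde X|\le C\,\frac{k|\tilde b_1|+|\tilde H|+E}{k+|\tau|},
\]
with $C$ independent of $z_0$. If $|\tau|>k/z_0$, then $k/(k+|\tau|)\le z_0$. If $|\tau|<z_0k$, we test \eqref{kinF} against $\sM$ and find
\[
k|\tilde b_1|\le z_0k|\tilde a|+C(|\tilde g_1|_{-1}+|\tilde g_2|_1+E).
\]
In both cases,
\[
|\tilde X|\le Cz_0|\tilde f|_{-1}+\frac Ck\big(|\tilde H|+|\tilde g_1|_{-1}+|\tilde g_2|_1\big)+\frac{CE}{k+|\tau|}.
\]
Since $k\int_\R(k+|\tau|)^{-2}\dd\tau=2$, Lemma \ref{aver} yields
\begin{equation}\label{off}
k\int_{\R\setminus\Sigma}|\tilde X|^2\dd\tau\le Cz_0^2\,k\int_0^T|X|^2\dd t+C\cK_1,
\end{equation}
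where $C$ is still independent of $z_0$.

Let $\tau\in\Sigma$. Then $|i\tau+\eta k^2|\ge z_0k$, and the second equation of \eqref{ac} gives
\[
|\tilde X|\le C_{z_0}\big(|\tilde\psi|+k^{-1}|\tilde H|+k^{-1}E\big).
\]
As $|\Sigma|\le2k/z_0$, Lemma \ref{obs} gives $k\int_\Sigma|\tilde X|^2\dd\tau\le C_{z_0}\cK_1$. Add this to \eqref{off}, and fix $z_0$ so small that the first term on the right of \eqref{off} is absorbed. This bounds $X$, and Lemma \ref{aver} then bounds $f$.
\end{proof}

\subsection{The system with variable coefficients}
The following estimate will be applied both to derivatives and to differences of solutions.

\begin{prop}\label{lin}
There is $\lambda_0>0$ such that the following holds if $\delta$ is small enough. Let $U$ be a small solution of \eqref{reg}. Let $Y\in C([0,T];\cH^{0,0})\cap L^2(0,T;\cH^{0,1})$, with $W'\in L^2(0,T;H^1)$, solve
\begin{equation}\label{lineq}
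\partial_tY+\cA(U)Y=\cR_1Y+\eta(\Delta W',0)+G,\qquad G\in L^2(0,T;\cH^{0,-1}).
\end{equation}
Then, for $0\le\lambda\le\lambda_0$,
\[
e^{2\lambda T}\|Y(T)\|^2+\int_0^Te^{2\lambda t}\cD(Y)\dd t\lesssim\|Y(0)\|^2+\int_0^Te^{2\lambda t}\big(\|Z'^L\|^2+\|G\|_{0,-1}^2\big)\dd t .
\]
\end{prop}

\begin{proof}
It suffices to treat $\lambda=0$. Indeed, $e^{\lambda t}Y$ solves \eqref{lineq} with source $e^{\lambda t}(G+\lambda Y)$, and the additional term is absorbed for small $\lambda$. Put
\[
\mathbf D=\int_0^T\cD(Y)\dd t,\quad\mathbf G=\int_0^T\|G\|_{0,-1}^2\dd t,\quad\Xi=\|Y(0)\|^2+\delta\mathbf D+(\mathbf G\mathbf D)^{1/2}+\mathbf G .
\]
For almost every $\xi$ with $|\xi|\ge1$, the function $\hat f'(\cdot,\xi)$ solves \eqref{kin} with $\psi=\eps\hat p'$. The sources $g_1$ and $g_2$ are the Fourier transforms of
\[
\cL f'+(u'\cdot B+\theta'B^2)\sM+G_f\qquad\text{and}\qquad-\eps\nabla p'\cdot Bf,
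\]
where $G_f$ is the kinetic component of $G$. The $\cH^{0,-1}$ norm of the first is $O(\|Y\|_{0,1}+\|G\|_{0,-1})$. For the second, Lemma \ref{tools}(i) gives
\begin{equation}\label{g2}
\|\eps\nabla p'\cdot Bf\|_{-\frac12,1}\lesssim\|f\|_{2,2}\,\eps\|p'\|_{H^{1/2}}\le\delta\eps\|p'\|_{H^{1/2}} .
\end{equation}
Since $W'\in L^2(0,T;H^1)$, Lemma \ref{aver} shows that $\mathbf D$ is finite.

\smallskip\noindent\emph{Step 1: the energy.} Let
\[
\mathcal E=\alpha_*\int\big(\kappa|p'|^2+\varrho|u'|^2+\varrho_*\gamma|\sigma'|^2\big)\dd x+\|f'\|^2,
\]
where $\kappa$ and $\varrho$ are evaluated on $U$. Then $\mathcal E$ is equivalent to $\|Y\|^2$. We test \eqref{lineq} against $(\alpha_*\kappa p',\alpha_*\varrho u',\alpha_*\varrho_*\gamma\sigma',f')$.

The expressions $\alpha_*(p'\dv u'+u'\cdot\nabla p')$, $\eps(p'\dv b'+b'\cdot\nabla p')$ and $\langle v\cdot\nabla f',f'\rangle$ have integral zero. Transport by $u$ contributes $O(\delta\|Y\|^2)$. What remains of $\cA(U)Y$ is
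\[
\eps\int p'\Big\{\Big(\frac{\alpha_*}\alpha-1\Big)\dv b'-\frac{\alpha_*}\alpha u\cdot\nabla a'\Big\}\dd x+\eps\int\langle\nabla p'\cdot Bf,f'\rangle\dd x .
\]
By Lemma \ref{tools}(i) and \eqref{g2}, its absolute value is at most $C\delta\eps\|p'\|_{H^{1/2}}\|f'\|_{\frac12,-1}\le C\delta\cD(Y)$.

The term $\cR_1Y$ contributes $\int[\cR_1Y,Y]\dd x+O(\delta\|Z'\|^2)$. By \eqref{reg} and \eqref{sob}, $|\partial_tW|\lesssim\delta+\eta|\Delta W|$. So the time derivatives of the weights contribute at most
\[
C\delta\|W'\|^2+C\eta\|\Delta W\|_{L^3}\|W'\|_{L^6}\|W'\|\lesssim\delta\|W'\|^2+\delta\eta\|\nabla W'\|^2 .
\]
The term $\eta\Delta W'$ contributes at most $-c\eta\|\nabla W'\|^2$ plus an error of the same size. Using \eqref{sym}, we conclude that
\begin{equation}\label{s1}
\|Y(T)\|^2+\int_0^T\big(\|\fr(Y)\|^2+\eta\|\nabla W'\|^2\big)\dd t\lesssim\Xi .
\end{equation}

\noindent\emph{Step 2: relaxation.} Apply Lemma \ref{comp} to $\hat Y(\cdot,\xi)$ and integrate over $[0,T]\times\{|\xi|\ge1\}$. The source is the Fourier transform of $G+\eta(\Delta W',0)-(\cA(U)-\cA(0))Y$. By Lemma \ref{tools}(i), the $\cH^{-1,-2}$ norm of this function is $O(\|G\|_{0,-1}+\eta\|\nabla W'\|+\delta\|Y\|)$. With \eqref{s1} we get $\int_0^T\|Z'^H\|^2\dd t\lesssim\Xi$. By \eqref{equiv},
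\begin{equation}\label{s2}
\int_0^T\|Y\|_{0,1}^2\dd t\lesssim\Xi+\int_0^T\|Z'^L\|^2\dd t .
\end{equation}

\noindent\emph{Step 3: resonance.} The functions $\hat p'$ and $\xi\cdot\hat u'/|\xi|$ solve \eqref{ac}. Here $g_3$ is the pressure component, and $g_4$ the longitudinal velocity component, of the Fourier transform of $\cR_1Y+G-(\cA(U)-\cA(0))Y$.

The pressure component of $(\cA(U)-\cA(0))Y$ is a combination of $\nabla p'$, $\dv u'$, $\dv b'$ and $\nabla a'$ with coefficients of size $O(\delta)$ in $H^2$. Its velocity component is $(\varrho^{-1}-\varrho_*^{-1})\nabla p'+u\cdot\nabla u'$. The solenoidal part of $u'$ gains no regularity, so we use the identity
\[
u\cdot\nabla u'=u\dv u'+u'\cdot\nabla u-u'\dv u-\operatorname{curl}(u\times u').
\]
The curl does not contribute to $g_4$, and the two middle terms are $O(\delta\|u'\|)$ in $L^2$. Lemma \ref{tools}(i) with $l=-\frac12$ now gives
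\[
\eps^2\int_{|\xi|\ge1}|\xi|^{-1}|(g_3,g_4)|^2\dd\xi\lesssim\|Y\|^2+\|G\|_{0,-1}^2+\delta^2\cD(Y).
\]
Integrate the estimate of Lemma \ref{sound} over $|\xi|\ge1$, and use \eqref{g2}--\eqref{s2}. The frequencies $|\xi|<1$ contribute at most $C\|Y\|_{0,1}^2$ to $\cD(Y)$. Hence
\[
\mathbf D\lesssim\Xi+\int_0^T\|Z'^L\|^2\dd t .
\]
For small $\delta$, Young's inequality lets us absorb the terms of $\Xi$ that contain $\mathbf D$. Together with \eqref{s1}, this proves the proposition.
\end{proof}

\section{Global existence, uniformly in the volume fraction}

\subsection{A priori estimates}
In this subsection $\eta>0$, and $U$ is a small solution of \eqref{reg} with
\begin{equation}\label{class}
U\in C([0,T];\cX^s),\quad W\in L^2(0,T;H^{s+1}),\quad f\in L^2(0,T;\cH^{s,1}\cap\cH^{2,3}).
\end{equation}
We first estimate $U$ itself.

\begin{lem}\label{zero}
It holds that
\[
\|U(T)\|^2+\int_0^T\big(\|\fr(U)\|^2+\|\nabla Z^L\|^2\big)\dd t\lesssim\|U_0\|^2+\delta\int_0^T\|\nabla U\|^2\dd t .
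\]
\end{lem}

\begin{proof}
Write $\fr=\fr(U)$, and let $\equiv$ denote equality up to $O(|Z|^2\fr+|Z|\fr^2+|Z|^4)$. The gas components contribute $(\Theta+O(|Z|^2))Q+(u+O(|Z|^2))\cdot J$ to $[\cR(U),U]$, and $|Q|+|J|\lesssim\fr+|Z|^2$. Hence
\[
[\cR(U),U]\equiv\Theta Q+u\cdot J+\langle\cL f,f\rangle+u\cdot b+\sqrt6\,\Theta\omega+\langle(u\cdot B+\Theta B^2)\bP f,\bP f\rangle .
\]
One computes $\langle B\bP f,\bP f\rangle=(a+\frac2{\sqrt6}\omega)b$ and $\langle B^2\bP f,\bP f\rangle=\sqrt6\,a\omega$. With $\mathsf q=\sqrt6\,\omega-3\Theta=q+O(|Z|^2)$, this gives
\begin{align*}
[\cR(U),U]\equiv{}&-|b-u|^2-\tfrac13\mathsf q^2+\langle\cL f^\perp,f^\perp\rangle\\
&+(a-\Theta)\,u\cdot(b-u)+\big(a\Theta+\tfrac13u\cdot b\big)\mathsf q .
\end{align*}
Each cubic term contains a damped mode, so $[\cR(U),U]\equiv[\cR_1U,U]$. Moreover, $|[(\cA(U)-\cA(0))U,U]|\lesssim|\nabla Z||U|_1|U|_0$. Therefore
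\begin{equation}\label{L2}
\ddt\int[U,U]\dd x+c\big(\|\fr\|^2+\eta\|\nabla W\|^2\big)\lesssim\int\big(|Z|^4+|\nabla Z||U|_1|U|_0\big)\dd x .
\end{equation}
The $L^3$ norm of $|U|_1$ is $O(\delta)$ and the $L^6$ norm of $|U|_0$ is $O(\|\nabla U\|)$. So the right-hand side of \eqref{L2} is $O(\delta\|\nabla U\|^2)$. In the same way, \eqref{Nb} gives $\|\cN(U)\|_{0,-2}\lesssim\delta\|\nabla U\|$.

Now apply Lemma \ref{comp} to $\hat U$, with source the Fourier transform of $\cN(U)+\eta(\Delta W,0)$, and integrate over $[0,T]\times\{|\xi|<1\}$. We obtain
\[
\int_0^T\|\nabla Z^L\|^2\dd t\lesssim\|U_0\|^2+\|U(T)\|^2+\int_0^T\big(\|\fr\|^2+\eta\|\nabla W\|^2+\delta^2\|\nabla U\|^2\big)\dd t .
\]
Combining this with the time integral of \eqref{L2} proves the lemma.
\end{proof}

Next we estimate the spatial derivatives.

\begin{lem}\label{high}
For $0\le j\le l\le s$ and $0\le\lambda\le\lambda_0$,
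\begin{equation}\label{HF}
e^{2\lambda T}\|\nabla^lU(T)\|^2+\int_0^Te^{2\lambda t}\cD(\nabla^lU)\dd t\lesssim\|\nabla^lU_0\|^2+\int_0^Te^{2\lambda t}\|\nabla^jZ^L\|^2\dd t .
\end{equation}
\end{lem}

\begin{proof}
For $|\mu|=l$, the function $Y=\partial^\mu U$ solves \eqref{lineq} with source
\[
G^\mu=\partial^\mu\cR_2(U)-\big\{\partial^\mu(\cA(U)U)-\cA(U)\partial^\mu U\big\}.
\]
We use Lemma \ref{tools}(ii) and \eqref{sob}. The term of $\cR_2$ with the most velocity derivatives obeys
\[
\|\partial^\mu(\Theta B^2f)\|_{0,-1}\lesssim\|\Theta\|_{L^\infty}\|\nabla^lf\|_{0,1}+\|f\|_{L^\infty_x(V^1)}\|\nabla^l\Theta\|\lesssim\delta\|\nabla^lU\|_{0,1},
\]
and the other terms of $\cR_2$ obey the same bound. The $x$-dependent coefficients of $\cA(U)$ are smooth functions of $Z$, together with $Bf$, which we measure in $V^{-1}$. The commutator is therefore $O(\|\nabla U\|_{2,0}\|\nabla^lU\|)$ in $\cH^{0,-1}$. Thus
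\begin{equation}\label{Gmu}
\|G^\mu\|_{0,-1}\lesssim\delta\|\nabla^lU\|_{0,1}.
\end{equation}
Apply Proposition \ref{lin}, sum over $|\mu|=l$ and absorb the source. Finally, use $\|\nabla^lZ^L\|\le\|\nabla^jZ^L\|$.
\end{proof}

The velocity regularity used in \eqref{g2} is propagated as follows.

\begin{lem}\label{vel}
It holds that $\ \ddt\|\cL f\|_{2,0}^2+c\|\cL f\|_{2,1}^2\lesssim\|U\|_{3,0}^2$.
\end{lem}

\begin{proof}
Since $\cL v_j-v_j\cL=2\partial_{v_j}$, the function $g=\cL f$ solves
\begin{equation}\label{eqg}
\partial_tg+v\cdot\nabla g-\cL g=-2\nabla_v\cdot\nabla f+\cL\big\{\big((u-\eps\nabla p)\cdot B+\Theta B^2\big)(\sM+f)\big\}.
\end{equation}
As $H^2$ is an algebra, the $\cH^{2,-1}$ norm of the right-hand side is at most
\[
C\|f\|_{3,0}+C\|W\|_{H^3}(1+\|f\|_{2,3})\lesssim\|U\|_{3,0}+\delta\|g\|_{2,1}.
\]
Since $g\perp\sM$, we have $-\langle\cL g,g\rangle\ge\frac12|g|_1^2$. The energy estimate in $\cH^{2,0}$ gives the claim.
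\end{proof}

Sum \eqref{HF} over $1\le l\le s$ with $j=1$ and $\lambda=0$, and insert Lemma \ref{zero}. The term $\delta\int\|\nabla U\|^2\dd t$ is absorbed. Lemma \ref{vel} then bounds $\|f\|_{2,2}$. As $T$ may be replaced by any earlier time, we obtain
\begin{equation}\label{apriori}
\sup_{t\le T}\|U(t)\|_{\cX^s}^2+\int_0^T\Big(\|\fr(U)\|^2+\sum_{l=1}^s\cD(\nabla^lU)\Big)\dd t\le C_0^2\|U_0\|_{\cX^s}^2,
\end{equation}
with $C_0\ge1$ independent of $T$, $\eps$ and $\eta$.

\subsection{Approximate solutions and their differences}

\begin{lem}\label{local}
If $\delta$ is small enough, then for each $\eta\in(0,1]$ there is $T_\eta>0$ with the following property. For all data with $\|U_0\|_{\cX^s}\le\delta$, the system \eqref{reg} has a solution in the class \eqref{class} on $[0,T_\eta]$.
\end{lem}

\begin{proof}
Let $T\le1$. Let $\mathcal B$ be the closed ball of radius $\delta$ about $e^{\eta t\Delta}W_0$ in $C([0,T];H^s)\cap L^2(0,T;H^{s+1})$. For $W\in\mathcal B$ the kinetic equation is linear in $f$. Since $\|\Theta\|_{H^s}\lesssim\delta$, it has the energy estimate
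\[
\ddt\|f\|_{s,0}^2+\|f\|_{s,1}^2\lesssim\big(1+\|W\|_{H^{s+1}}^2\big)\big(1+\|f\|_{s,0}^2\big).
\]
The proof of Lemma \ref{vel} applies as well, because it uses only the smallness of $\|W\|_{H^3}$. Both estimates survive projection onto the Hermite functions of degree at most $n$, and the projected equation is a linear symmetric hyperbolic system. Letting $n\to\infty$ gives a unique solution $f$ with the regularity in \eqref{class}. By the same energy estimate for differences, $W\mapsto f$ is bounded and Lipschitz from $\mathcal B$ to $C([0,T];\cH^{s,0})$, with constants $C_\eta$.

From $\partial_ta=-\dv b$ we get $\|a(t)-a_0\|_{L^\infty}\le C_\eta T$. So $\alpha\ge(1-\eps_0)/2$ for small $T$. The gas components of $\cR(U)-\cA(U)U$ then define a bounded Lipschitz map from $\mathcal B$ to $L^2(0,T;H^{s-1})$, with constants $C_\eta T^{1/2}$. By maximal regularity for the heat equation, Duhamel's formula for $W$ is a contraction on $\mathcal B$ when $T$ is small in terms of $\eta$.
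\end{proof}

\begin{lem}\label{diff}
Let $U$ and $\bar U$ be small solutions of \eqref{reg} on $[0,T]$, with parameters $(\eps,\eta)$ and $(\bar\eps,\bar\eta)$ in $[0,\eps_0]\times[0,1]$. Then $Y=U-\bar U$ satisfies
\begin{equation}\label{dest}
\|Y(t)\|^2\lesssim\|Y(0)\|^2+|\eps-\bar\eps|^2+|\eta-\bar\eta|^2+\int_0^te^{-2\lambda_0(t-t')}\|Z'^L(t')\|^2\dd t' .
\end{equation}
\end{lem}

\begin{proof}
The function $\bar U$ solves \eqref{reg} with parameters $(\eps,\eta)$ and with an additional source $-G_0$. The operator $\cR$ depends on $\eps$ only through the factor $1/\alpha$ in its gas components. Hence
\begin{equation}\label{G0}
|G_0|_{-1}\lesssim|\eta-\bar\eta||\Delta\bar W|+|\eps-\bar\eps|\big(|\nabla\bar U|_0+|\bar b-\bar u|+|\bar q|+|\bar Z|^2\big).
\end{equation}
Taking all operators with parameter $\eps$, we see that $Y$ solves \eqref{lineq} with
\[
G=G_0+\cR_2(U)-\cR_2(\bar U)-(\cA(U)-\cA(\bar U))\bar U .
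\]
No spatial derivative falls on $Y$ here, and \eqref{sob} gives $\|G-G_0\|_{0,-1}\lesssim\delta\|Y\|_{0,1}$. Now apply Proposition \ref{lin} with $\lambda=\lambda_0$ and absorb this part of the source.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix $\delta$ so that all the results above hold, and put $\delta_0=\delta/(2C_0)$.

\smallskip\noindent\emph{Existence.} Lemma \ref{local}, the estimate \eqref{apriori} and a continuity argument give a global small solution $U_\eta$ of \eqref{reg} for each $\eta\in(0,1]$. By \eqref{dest} and Gronwall's inequality, $U_\eta$ is Cauchy in $C([0,T];\cH^{0,0})$ as $\eta\to0$, for every $T$. By interpolation, it converges in $C([0,T];\cH^{s-1,0})$. The limit $U$ is a small solution of \eqref{sys}. By lower semicontinuity it satisfies \eqref{main} and \eqref{HF}, and $\cL f\in L^2(0,T;\cH^{2,1})$.

\smallskip\noindent\emph{Continuity in time.} Let $Y=\partial^\mu U$ with $|\mu|=s$. It solves \eqref{lineq} with $\eta=0$, and its source $G^\mu$ lies in $L^2(0,T;\cH^{0,-1})$ by \eqref{Gmu}. The mollified functions $\chi_n*Y$ have the regularity required in Proposition \ref{lin}. By Lemma \ref{tools}(iii), they solve \eqref{lineq} with sources that converge to $G^\mu$ in $L^2(0,T;\cH^{0,-1})$. Applying the proposition to their differences shows that they converge in $C([0,T];\cH^{0,0})$. Thus $U\in C([0,T];\cH^{s,0})$.

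By \eqref{eqg}, $(\partial_t+v\cdot\nabla)\cL f\in L^2(0,T;\cH^{2,-1})$. The energy identity for each $\xi$ and dominated convergence then give $\cL f\in C([0,T];\cH^{2,0})$.

\smallskip\noindent\emph{Uniqueness.} Let $\bar U\in C([0,T];\cX^s)$ be a solution that agrees with $U$ up to a time $t_0\ge0$. Then $\|\bar U(t_0)\|_{\cX^s}\le\delta/2$, so $\bar U$ is small a little beyond $t_0$. By \eqref{dest} and Gronwall's inequality, it agrees with $U$ there as well. Hence $\bar U=U$.

\smallskip\noindent\emph{Positivity.} The function $\phi=F/\sM=\sM+f$ solves
\[
\partial_t\phi+v\cdot\nabla\phi=\cL\phi+\big((u-\eps\nabla p)\cdot B+\Theta B^2\big)\phi,
\]
where $u-\eps\nabla p$ and $\Theta$ are small in $L^\infty$. The function $\phi_-=\min\{\phi,0\}$ satisfies $|\phi_-|\le|f|$ and $|\nabla_v\phi_-|\le|\nabla_vf|+|v||f|$, so it is an admissible test function. We get $\ddt\|\phi_-\|^2\lesssim\|\phi_-\|^2$. Therefore $F_0\ge0$ implies $F\ge0$. \qed

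\section{Time decay rates}

From now until Section 7 we take $\eta=0$.

\subsection{The linearized problem at low frequencies}
Let $\mathbb L(\xi)=\cR_1-\mathbb A(\xi)$, with domain $\mathbb C^5\times V^2$. We estimate its semigroup in the weak norm $|\cdot|_{-2}$, so that the term $\Theta B^2f$ costs no velocity derivatives.

\begin{lem}\label{semi}
For $|\xi|\le1$ and $t\ge0$, $\ |e^{t\mathbb L(\xi)}Y|_{-2}\lesssim e^{-c|\xi|^2t}|Y|_{-2}$.
\end{lem}

\begin{proof}
For $[\cdot,\cdot]$, the operator $\cR_1$ is self-adjoint and nonpositive. The operator $\mathbb A(\xi)$ is skew-symmetric and satisfies $|\mathbb A(\xi)Y|_0\lesssim|Y|_1$, so it has relative bound zero. Hence $\mathbb L(\xi)$ generates a contraction semigroup, its adjoint is $\mathbb L(-\xi)$, and $|Y|_2$ is equivalent to $|Y|_0+|\mathbb L(\xi)Y|_0$.

Let $Y(t)=e^{t\mathbb L(\xi)}Y$ and $E=[Y(t),Y(t)]+\iota I_\xi(Y(t))$, with $\iota>0$ small. By \eqref{sym}, \eqref{equiv} and Lemma \ref{comp}, $E'+c|\xi|^2E\le0$. This proves the estimate in the norm $|\cdot|_0$. The semigroup commutes with its generator, so the estimate also holds in $|\cdot|_2$. Duality gives the claim.
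\end{proof}

By Duhamel's formula, for $|\xi|\le1$,
\begin{equation}\label{duh}
|\hat Z(t,\xi)|\lesssim|\hat U(t,\xi)|_{-2}\lesssim e^{-c|\xi|^2t}|\hat U_0(\xi)|_0+\int_0^te^{-c|\xi|^2(t-t')}|\widehat{\cN(U)}(t',\xi)|_{-2}\dd t' .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
\emph{Upper bounds.} By \eqref{L1} and \eqref{Nb},
\begin{equation}\label{Nhat}
|\hat U_0(\xi)|_0\lesssim K,\qquad|\widehat{\cN(U)}(t,\xi)|_{-2}\lesssim\|U(t)\|_{1,0}^2 .
\end{equation}
By \eqref{HF} with $\lambda=\lambda_0$, any algebraic decay rate of $\|\nabla^jZ^L\|$ passes to $\|\nabla^jU\|_{s-j,0}$.

Let $m(t)=\sup_{t'\le t}(1+t')^{3/4}\|U(t')\|_{s,0}$. By \eqref{main},
\[
\|U(t)\|_{1,0}^2\lesssim(\delta_1/K)^{1/2}m(t)^{3/2}(1+t)^{-9/8}.
\]
We insert this into \eqref{duh}, take the $L^2$ norm over $|\xi|<1$, and use Lemma \ref{tools}(iv) and \eqref{HF}. This gives
\[
m(t)/K\le C+C\delta_1^{1/2}(m(t)/K)^{3/2}.
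\]
Since $m$ is continuous and $m(0)\le\delta_1$, we conclude that $m\lesssim K$ if $\delta_1$ is small. This is \eqref{decay} for $l=0$. From here on, constants may depend on $K$.

The second bound in \eqref{Nhat} is now $O((1+t)^{-3/2})$. So \eqref{duh} gives $\|\nabla Z^L\|\lesssim(1+t)^{-5/4}$, and hence $\|\nabla U\|_{s-1,0}\lesssim(1+t)^{-5/4}$.

Let $2\le l\le s$, and suppose that $\|\nabla^{l-1}U\|_{s-l+1,0}\lesssim(1+t)^{-\frac14-\frac l2}$. Then \eqref{Nb} gives $\|\nabla^{l-1}\cN(U)\|_{0,-2}\lesssim(1+t)^{-\frac32-\frac l2}$. Splitting the integral in \eqref{duh} at $t/2$, we find
\begin{align*}
\|\nabla^lZ^L(t)\|\lesssim{}&(1+t)^{-\frac34-\frac l2}+\int_0^{t/2}(1+t-t')^{-\frac34-\frac l2}(1+t')^{-\frac32}\dd t'\\
&+\int_{t/2}^t(1+t-t')^{-\frac12}(1+t')^{-\frac32-\frac l2}\dd t'\lesssim(1+t)^{-\frac34-\frac l2}.
\end{align*}
With \eqref{HF} this closes the induction and proves the first part of \eqref{decay}.

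For $y=b-u$ and $y=q$, the system \eqref{sys} gives, for every $\xi$,
\begin{equation}\label{modes}
|\partial_t\hat y+c_y\hat y|\lesssim|\xi||\hat U|_{-2}+|\widehat{\cN(U)}|_{-2},
\end{equation}
where
\[
c_{b-u}=1+\frac1{\alpha_*\varrho_*},\qquad c_q=2+\frac3{\alpha_*}\Big(\frac{\beta^2}{\kappa_*}+\frac\gamma{\varrho_*}\Big).
\]
The right-hand side of \eqref{modes} is $O((1+t)^{-5/4})$ in $L^2_\xi$. This proves the second part of \eqref{decay}.

\smallskip\noindent\emph{Lower bounds.} Put $\nu=\alpha\varrho/(\alpha_*\varrho_*)-1$, so that $\zeta=a-\nu$. The conservation of mass for the two phases gives
\[
\partial_t\zeta+\dv(b-u-\nu u)=0 .
\]
Let $|\xi|\le1$. By \eqref{duh} and \eqref{Nhat}, $|\hat U|_{-2}\lesssim1$. So \eqref{modes} gives $|\hat b-\hat u|\lesssim|\xi|+(1+t)^{-3/2}$. Also $|\widehat{\nu u}|\lesssim\|U\|^2\lesssim(1+t)^{-3/2}$. Hence
\[
|\hat\zeta(t,\xi)-\hat\zeta(0,\xi)|\lesssim|\xi|+|\xi|^2t .
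\]
The function $\hat\zeta(0,\cdot)$ is continuous and does not vanish at the origin. So there is $c_1>0$ such that $|\hat\zeta(t,\xi)|\ge c_1$ whenever $|\xi|\le c_1(1+t)^{-1/2}$. It follows that $\|\nabla^l\zeta(t)\|\ge c(1+t)^{-\frac34-\frac l2}$. Lemma \ref{tools}(ii) gives $\|\nabla^l\zeta\|\lesssim\|\nabla^lU\|$, which completes the proof. \qed

\section{Justification of the thin spray limit}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants may depend on $K$. In the notation of Lemma \ref{diff}, the difference $Y=U-\bar U$ solves
\[
\partial_tY+\cA(0)Y=\cR_1Y+G_0+\cN(U)-\cN(\bar U).
\]
By \eqref{G0} and \eqref{decay}, $\|G_0\|_{0,-1}\lesssim|\eps-\bar\eps|(1+t)^{-5/4}$. The faster decay of the damped modes is what makes this term integrable in time.

The only part of $\cN(U)-\cN(\bar U)$ that contains $\nabla Y$ is $(\cA(U)-\cA(0))Y$. In it we write $g\nabla Y=\nabla(gY)-Y\nabla g$ for each coefficient $g$. Then \eqref{sob} and \eqref{decay} give
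\[
\|\cN(U)-\cN(\bar U)\|_{-1,-2}\lesssim\big(\|\nabla U\|_{2,0}+\|\nabla\bar U\|_{2,0}\big)\|Y\|\lesssim(1+t)^{-5/4}\|Y\|.
\]
Duhamel's formula and Lemma \ref{semi} yield
\[
\|Z'^L(t)\|\lesssim\|Y(0)\|+|\eps-\bar\eps|+\int_0^t(1+t')^{-5/4}\|Y(t')\|\dd t' .
\]
The right-hand side is nondecreasing in $t$. By \eqref{dest}, it therefore bounds $\|Y(t)\|$ as well. Gronwall's inequality gives the stated estimate.

For the lower bound, suppose that $\sup_t\|U^\eps-U^0\|=o(\eps)$ along a sequence $\eps\to0$. The particle momentum satisfies
\[
\partial_tb+\dv\langle f,v\otimes v\sM\rangle+b-(1+a)u=-\eps(1+a)\nabla p .
\]
Subtract the equations for $U^\eps$ and $U^0$, divide by $\eps$, and pass to the limit in the sense of distributions. We get $(1+a^0)\nabla p^0=0$. By continuity in time $\nabla p_0=0$, and so $p_0=0$.
\end{proof}

\section{The periodic domain}

Let $x\in\mathbb T^3=\R^3/(2\pi\mathbb Z)^3$. The system \eqref{TS} conserves the mass of each phase, the total momentum and the total energy. Equivalently, it conserves the integral of
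\[
\mathcal C(Z)=\Big(a,\ \ \alpha\varrho-\alpha_*\varrho_*,\ \ \alpha\varrho u+b,\ \ \alpha\varrho\big(e+\tfrac12|u|^2\big)-\alpha_*\varrho_*e_*+\tfrac{\sqrt6}2\omega\Big).
\]

\begin{thm}\label{T4}
There are $\delta_2,c,C>0$ with the following property. Let $\eps\in[0,\eps_0]$, $\|U_0\|_{\cX^s}\le\delta_2$ and $\int_{\mathbb T^3}\mathcal C(Z_0)\dd x=0$. Then \eqref{sys} has a unique solution $U\in C([0,\infty);\cX^s)$ on $\mathbb T^3$, and
\[
\|U(t)\|_{\cX^s}\le Ce^{-ct}\|U_0\|_{\cX^s}.
\]
\end{thm}

\begin{proof}
Proposition \ref{lin}, the inequality \eqref{L2} and Lemmas \ref{high}--\ref{diff} hold on $\mathbb T^3$, with Fourier series in place of Fourier integrals. Now $Z^L$ is the mean of $Z$. Let $U$ be a small solution of \eqref{reg} in the class \eqref{class}. Since $\nabla Z^L=0$, \eqref{HF} gives
\[
\|\nabla U(t)\|_{s-1,0}\lesssim e^{-\lambda_0t}\|U_0\|_{\cX^s}.
\]
The regularization changes the conservation laws to
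\[
\ddt\int\mathcal C(Z)\dd x=\eta\int\partial_W\mathcal C(Z)\,\Delta W\dd x=O(\eta\|\nabla Z\|^2).
\]
Hence $|\int\mathcal C(Z(t))\dd x|\lesssim\eta\|U_0\|_{\cX^s}^2$ for all $t$.

We claim that the differential of $\mathcal C$ at $0$ is injective on $\{b=u,\ q=0\}$. For a vector in its kernel, the first three components give $a=0$, $(h_{PP})_*p+\beta\sigma=0$ and $u=b=0$. The last one then reads $\alpha_*\varrho_*\sigma+\frac32\theta=0$. By \eqref{eos}, $\theta=(\gamma-\beta^2/(h_{PP})_*)\sigma$ is a positive multiple of $\sigma$. So the vector vanishes, which proves the claim.

Together with Poincar\'e's inequality and the smallness of $U$, the claim gives
\[
\|U\|\lesssim\|\fr(U)\|+\|\nabla U\|+\Big|\int\mathcal C(Z)\dd x\Big| .
\]
The right-hand side of \eqref{L2} is $O(\delta\|U\|_{1,0}^2)$. Therefore
\[
\ddt\int[U,U]\dd x+c\|U\|^2\lesssim(e^{-2\lambda_0t}+\eta^2)\|U_0\|_{\cX^s}^2 .
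\]
With Lemma \ref{vel} we obtain $\|U(t)\|_{\cX^s}\lesssim(e^{-ct}+\eta)\|U_0\|_{\cX^s}$. This bound and \eqref{HF} replace \eqref{apriori} in the proof of Theorem \ref{T1}. Letting $\eta\to0$ as in that proof gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D. Ars\'enio and N. Lerner, An energy method for averaging lemmas, \emph{Pure Appl. Anal.} 3 (2021).

\bibitem{BD} C. Baranger and L. Desvillettes, Coupling Euler and Vlasov equations in the context of sprays: the local-in-time, classical solutions, \emph{J. Hyperbolic Differ. Equ.} 3 (2006), 1--26.

\bibitem{BDFG} D. Bian, B. Despr\'es, V. Fournet and E. Grenier, Landau damping in mixed hyperbolic-kinetic systems and thick sprays, arXiv:2505.02295.

\bibitem{B+} L. Boudin et al., Fluid-particles flows: a thin spray model with energy exchanges, \emph{ESAIM Proc.} 28 (2009), 195--210.

\bibitem{BDM} L. Boudin, L. Desvillettes and R. Motte, A modeling of compressible droplets in a fluid, \emph{Commun. Math. Sci.} 1 (2003), 657--669.

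\bibitem{BDD} C. Buet, B. Despr\'es and L. Desvillettes, Linear stability of thick sprays equations, \emph{J. Stat. Phys.}, doi:10.1007/s10955-022-03057-4.

\bibitem{BDF} C. Buet, B. Despr\'es and V. Fournet, Analog of linear Landau damping in a coupled Vlasov--Euler system for thick sprays, \emph{Commun. Math. Sci.} (2024).

\bibitem{CDM} J. A. Carrillo, R. Duan and A. Moussa, Global classical solutions close to equilibrium to the Vlasov--Fokker--Planck--Euler system, \emph{Kinet. Relat. Models} 4 (2011), 227--258.

\bibitem{Chen} Z. Chen, A formal derivation of the thick spray model from the Enskog--Boltzmann system, arXiv:2509.05118.

\bibitem{CJ} Y.-P. Choi and I.-J. Jeong, Well-posedness and singularity formation for Vlasov--Riesz system, arXiv:2201.12988.

\bibitem{DFT} R. Duan, M. Fornasier and G. Toscani, A kinetic flocking model with diffusion, \emph{Comm. Math. Phys.} 300 (2010), 95--145.

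\bibitem{DL} R. Duan and S. Liu, Cauchy problem on the Vlasov--Fokker--Planck equation coupled with the compressible Euler equations through the friction force, \emph{Kinet. Relat. Models} 6 (2013), 687--700.

\bibitem{Duk} J. K. Dukowicz, A particle-fluid numerical model for liquid sprays, \emph{J. Comput. Phys.} 35 (1980), 229--253.

\bibitem{EHK} L. Ertzbischoff and D. Han-Kwan, On well-posedness for thick spray equations, arXiv:2303.09467.

\bibitem{FBD} V. Fournet, C. Buet and B. Despr\'es, Local-in-time existence of strong solutions to an averaged thick sprays model, \emph{Kinet. Relat. Models} (2024).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{HKR} D. Han-Kwan and F. Rousset, Quasineutral limit for Vlasov--Poisson with Penrose stable data, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 1445--1495.

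\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, Commutator method for averaging lemmas, \emph{Anal. PDE} 15 (2022).

\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{LNX} F. Li, J. Ni and Z. Xin, Enhanced stability and asymptotic limits to the non-isentropic compressible fluid-particle interaction model with thermal effects, arXiv:2607.17115.

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces, arXiv:2609.17362.

\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{OR} P. J. O'Rourke, \emph{Collective Drop Effects on Vaporizing Liquid Sprays}, Ph.D. thesis, Princeton University, 1981.

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

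\end{thebibliography}
\end{document}
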